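\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem*{Prop}{Proposition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\T}{\mathscr T}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\hB}{\widehat B^{\times}}
\newcommand{\hK}{\widehat K^{\times}}
\newcommand{\hF}{\widehat F^{\times}}

\begin{document}

\title[Linear relations among Darmon's points]{Linear relations among Darmon's points and local epsilon factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

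\begin{abstract}
G\"artner proved that, if his generalized Darmon points obey the expected reciprocity law, then a $\chi$-component of infinite order forces the invariants of the quaternion algebra to be given by local epsilon factors. We give a short proof. It rests on one observation: since the periods lie in a lattice, every real linear relation among the toric translates of the automorphic form also holds among the points.
\end{abstract}

\maketitle

\section{Introduction}

Heegner points on a modular elliptic curve $E$ over a totally real field $F$ come from a CM extension $K/F$ and from the Shimura curve of a quaternion algebra $B$. Several algebras may be available. For a given ring class character $\chi$, at most one of them yields points whose $\chi$-component has infinite order, and local epsilon factors single it out.

When $K$ is not CM, Darmon \cite[Chapter 8]{Da} and Darmon--Logan \cite{DL} proposed to replace CM points by real tori in a Hilbert modular variety. G\"artner \cite{Ga} extended their construction to quaternionic Shimura varieties. Let $\varphi$ be an automorphic form on $B^{\times}_{\A}$ attached to $E$, and $\pi$ the representation it generates. From $\varphi$ and a sign character $\beta$ he builds a differential form $\omega$, whose periods lie in the period lattice of $E$ under Yoshida's conjecture. Each $b\in\hB$ gives a torus, a multiple of which bounds a chain, and integrating $\omega$ over that chain gives a point $P_b^{\beta}\in E(\CC)$. These points are expected to be algebraic and to satisfy
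$$\rec_K(a)P_b^{\beta}=\beta(a_{\infty})P^{\beta}_{a_fb}\qquad(a\in K_{\A}^{\times});$$
see Conjecture \ref{conj}. The main result proved in \cite{Ga}, Proposition 5.3.1, says that $B$ is again determined by epsilon factors.

\begin{Prop}[\ref{main}]
Assume Conjecture \ref{conj}. Let $L/K$ be a finite abelian extension over which $P_b^{\beta}$ is defined, and $\chi$ a character of $\Gal(L/K)$. If $\sum_{\sigma}\chi(\sigma)\otimes\sigma P_b^{\beta}$ is not torsion, then $\beta=\chi_{\infty}$,
$$\forall v\neq\tau_1\quad\eta_{K,v}(-1)\,\varepsilon(\pi_v\times\chi_v,\tfrac12)=\inv_v(B_v),\qquad\text{and}\qquad\varepsilon(\pi\times\chi,\tfrac12)=-1.$$
\end{Prop}

Here $\eta_K$ is the quadratic character of $K/F$, and $\tau_1$ is the real place at which $E$ is uniformized.

In view of the local theorem of Tunnell and Saito, the task is to produce eigenvectors of $K_v^{\times}$ in $\pi$ from a point of infinite order. The obstacle is that $E(\CC)$ is only a group: a sum of points with coefficients $\chi(\sigma)$ cannot be computed by integrating the corresponding sum of forms.

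G\"artner, who follows Aflalo and Nekov\'a\v r \cite[Proposition 2.6.2]{AN}, lifts the whole Galois group to a finite subset of a product of local tori, some of them non-compact. He obtains an eigenvector for some Galois conjugate of $\chi$, and returns to $\chi$ through the invariance of the local signs under Galois conjugation. Another approach gathers the points of all levels into an invariant linear form; see \cite{Gr,YZZ} for Heegner points and \cite[\S5.4]{Ga} for Darmon's points. That form is only $\Q$-linear, and one relates it to $\pi$ by means of a rational model of $\pi_f$. Such a model also underlies the more general construction of Guitart, Masdeu and Molina \cite{GMM}.

In this paper we remove the obstacle with the period lattice itself. The \emph{real} linear relations among translates of $\omega$ are the solutions of a linear system with integer coefficients. They are therefore spanned by integral relations, and these pass to the points (Lemma \ref{relations}). It then suffices to apply this to the real and imaginary parts of $\chi_v$, at one non-split place at a time. No lifting of the Galois group, Galois conjugation of epsilon factors, or rational model of $\pi_f$ is needed.

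The device of raising the level in order to move a sum from the cycles to the form is taken from G\"artner's proof, and the principle that periods control rationality goes back to Eichler and Shimura. Like \cite{Ga}, we quote the theorems of Matsushima--Shimura and Tunnell--Saito. Sections \ref{shimura}, \ref{toric} and \ref{points} set up the points, and the proof occupies Sections \ref{linear} and \ref{local}.

\section{Quaternionic Shimura varieties and periods}\label{shimura}

Let $F$ be a totally real field with real places $\tau_1,\dots,\tau_d$, and let $2\le r\le d$. Let $B$ be a quaternion algebra over $F$ whose split real places are $\tau_1,\dots,\tau_r$; we allow $B=\mathrm M_2(F)$. Put $\inv_v(B_v)=1$ if $B_v$ is split and $\inv_v(B_v)=-1$ otherwise. A hat denotes finite ad\`eles. For an open compact subgroup $H\subset\hB$, set
$$X=(\CC\smallsetminus\R)^r,\qquad\Sh_H=B^{\times}\backslash\bigl(X\times\hB/H\hF\bigr).$$
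Call $H$ \emph{small} if all the groups $(B^{\times}\cap gH\hF g^{-1})/F^{\times}$, $g\in\hB$, are torsion-free. Then $\Sh_H$ is a manifold. Every $H$ contains a small open subgroup. All chains below are piecewise smooth, with integer coefficients.

\subsection*{Differential forms}
Let $S_2^H$ be the space of cusp forms on $B^{\times}_{\A}$ which are holomorphic of weight $2$ at $\tau_1,\dots,\tau_r$ and invariant under $HF_{\A}^{\times}$ and under $B_{\tau_j}^{\times}$ for $j>r$. An element $f\in S_2^H$ defines a holomorphic $r$-form $\omega_f$ on $\Sh_H$. At the point $(g_{\infty}(i,\dots,i),g)$ it is
$$f(g_{\infty}g)\prod_{j=1}^r\frac{(c_ji+d_j)^2}{\det g_{\tau_j}}\;\mathrm dz_1\wedge\dots\wedge\mathrm dz_r,$$
where $(c_j,d_j)$ is the bottom row of the component $g_{\tau_j}$ of $g_{\infty}$. Let $t_j$ be the involution of $\Sh_H$ which conjugates $z_j$. Fix a character $\beta=\prod_{j=2}^r\beta_j$ of $\{\pm1\}^{r-1}$ and put
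$$\omega_f^{\beta}=\prod_{j=2}^r\bigl(1+\beta_j(-1)t_j^*\bigr)\omega_f.$$
This form is closed and depends linearly on $f$. If $g\in\hB$ and $H'\subset gHg^{-1}$, the map $p_g:\Sh_{H'}\to\Sh_H$, $[x,b]\mapsto[x,bg]$, commutes with the $t_j$. Writing $g\cdot f$ for the right translate of $f$, we get
\begin{equation}\label{pullback}
p_g^*\,\omega_f^{\beta}=\omega_{g\cdot f}^{\beta}.
\end{equation}

\subsection*{Cohomology}
We use the following part of the description of $H^*(\Sh_H,\CC)$. It is due to Matsushima and Shimura \cite{MS} when $B\neq\mathrm M_2(F)$, and to Harder when $B=\mathrm M_2(F)$; see \cite[Chapter III]{Fr} for both cases.

\begin{theorem}\label{MS}
Let $H$ be small.
\begin{enumerate}
\item On each component of $\Sh_H$, the complex cohomology in degree $r-1$ is spanned by products of the forms $y_j^{-2}\,\mathrm dx_j\wedge\mathrm dy_j$, where $z_j=x_j+iy_j$.
\item If $f\in S_2^H$ and $\omega_f^{\beta}$ is exact, then $\omega_f^{\beta}=0$.
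\end{enumerate}
\end{theorem}

In the compact case, (2) just says that an exact harmonic form vanishes.

\subsection*{Periods}
Let $E/F$ be a modular elliptic curve and $\Pi$ the associated cuspidal representation of $\mathrm{PGL}_2(F_{\A})$. Suppose that $\Pi$ corresponds under Jacquet--Langlands to a representation $\pi$ of $B^{\times}_{\A}$. From now on fix a level $H$ and a form $\varphi\in S_2^H$ generating $\pi$. Let $E(\CC)$ be the group of complex points at $\tau_1$, and $\Phi:\CC\to E(\CC)$ a Weierstrass uniformization, with kernel the lattice $\Lambda$.

\begin{hyp}\label{lattice}
We are given a non-zero scalar multiple $\omega$ of $\omega_{\varphi}^{\beta}$ such that $\int_{\gamma}\omega\in\Lambda$ for every $r$-cycle $\gamma$ on $\Sh_H$.
\end{hyp}

This hypothesis belongs to the statement we are proving: it says exactly that the points \eqref{defP} below are well defined. In \cite[\S3]{Ga} it is supplied by Yoshida's period conjecture \cite{Y} and a compatibility with complex conjugation, and the scalar is written $\xi\alpha/\Omega^{\beta}$.

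\section{Toric orbits}\label{toric}

Let $K\subset B$ be a quadratic extension of $F$ in which the split real places are $\tau_2,\dots,\tau_r$. Let $z_1\in\CC\smallsetminus\R$ be a fixed point of $K_{\tau_1}^{\times}$. Fix an oriented orbit
$$\T^{\circ}=\{z_1\}\times\gamma_2\times\dots\times\gamma_r\subset X$$
of the identity component of $(K\otimes\R)^{\times}/(F\otimes\R)^{\times}$. Each $\gamma_j$ is an arc, and the group $\prod_{j=2}^r(K_{\tau_j}^{\times}/F_{\tau_j}^{\times})^{\circ}\simeq\R^{r-1}$ acts simply transitively on $\T^{\circ}$.

Let $K_+^{\times}$ be the group of elements of $K^{\times}$ with totally positive norm to $F$. For any level $H'$ and any $b\in\hB$, put
$$\Gamma_{H',b}=\bigl(K_+^{\times}\cap bH'\hF b^{-1}\bigr)/F^{\times}.$$
This group is commensurable with $\mathcal O_K^{\times}/\mathcal O_F^{\times}$, so by Dirichlet's unit theorem it is a lattice in $\R^{r-1}$. An element of $B^{\times}$ carrying one point of $\T^{\circ}$ to another fixes $z_1$ and preserves each half-plane, hence lies in $K_+^{\times}$. Thus $x\mapsto[x,b]$ embeds the compact oriented torus $\Gamma_{H',b}\backslash\T^{\circ}$ in $\Sh_{H'}$. We denote this $(r-1)$-cycle by $\T_{H',b}$. The choice of a triangulation will not matter, since $r$-forms vanish on the torus.

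If $H'\subset gHg^{-1}$, then $p_g$ restricts to the natural covering of tori, so
\begin{equation}\label{push}
(p_g)_*\T_{H',1}=[\Gamma_{H,g}:\Gamma_{H',1}]\;\T_{H,g}.
\end{equation}
Moreover, since $\hK$ is commutative,
\begin{equation}\label{same}
\forall a\in\hK\qquad\Gamma_{H,ab}=\Gamma_{H,b}.
\end{equation}

\begin{lem}\label{bounds}
If $H'$ is small, a positive multiple of $\T_{H',1}$ is a boundary.
\end{lem}

\begin{proof}
Each factor of $\T^{\circ}$ has dimension at most one, so every $\mathrm dx_j\wedge\mathrm dy_j$ vanishes on $\T^{\circ}$. As $r-1>0$, Theorem \ref{MS}(1) shows that all of $H^{r-1}(\Sh_{H'},\CC)$ vanishes on $\T_{H',1}$. Its homology class is therefore torsion.
\end{proof}

\section{Darmon's points}

\subsection{The reciprocity conjecture}\label{points}

Let $n$ be the exponent of $H_{r-1}(\Sh_H,\Z)_{\mathrm{tors}}$. By Lemma \ref{bounds} and \eqref{push}, the class of each $\T_{H,b}$ is torsion. Choose an $r$-chain $\Delta_b$ with $\partial\Delta_b=n\T_{H,b}$, and define
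\begin{equation}\label{defP}
P_b=P_b^{\beta}=\Phi\Bigl(\int_{\Delta_b}\omega\Bigr)\in E(\CC).
\end{equation}
This point depends only on the coset $bH\hF$.

We regard $\beta$ as a character of $K_{\infty}^{\times}$ through the signs of the norm at $\tau_2,\dots,\tau_r$. Let $\rec_K$ be the reciprocity map, sending uniformizers to geometric Frobenius elements. The point $z_1$ determines an embedding $K\hookrightarrow\CC$ above $\tau_1$, which we extend to $K^{\mathrm{ab}}$.

\begin{conj}[{\cite[Conjecture 5.1.1]{Ga}}]\label{conj}
The points $P_b$ belong to $E(K^{\mathrm{ab}})$, and
$$\forall a=(a_{\infty},a_f)\in K_{\A}^{\times}\qquad\rec_K(a)P_b=\beta(a_{\infty})P_{a_fb}.$$
\end{conj}

\subsection{Linear relations}\label{linear}

The next lemma does not use the conjecture.

\begin{lem}\label{relations}
Let $b\in\hB$, let $A\subset\hK$ be finite, and let $(c_a)_{a\in A}$ be real numbers. If $\sum_a c_a\,(ab)\cdot\varphi=0$, then $\sum_a c_a\otimes P_{ab}=0$ in $\CC\otimes_{\Z}E(\CC)$.
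\end{lem}

\begin{proof}
Choose a small $H'$ contained in $abH(ab)^{-1}$ for all $a\in A$. On $\Sh_{H'}$ put $\omega_a=p_{ab}^*\omega$, and let
$$R=\Bigl\{c\in\R^A\ :\ \sum_a c_a\omega_a=0\Bigr\}.$$
By \eqref{pullback}, the given family lies in $R$.

By Theorem \ref{MS}(2) and de Rham's theorem, $R$ is defined by the equations $\sum_a c_a\int_{\gamma}\omega_a=0$, where $\gamma$ runs over the $r$-cycles on $\Sh_{H'}$. Now $\int_{\gamma}\omega_a=\int_{(p_{ab})_*\gamma}\omega$ lies in $\Lambda$, and a $\Z$-basis of $\Lambda$ is an $\R$-basis of $\CC$. In such a basis each equation becomes two equations with integer coefficients. Hence $R$ is spanned by $R\cap\Z^A$, and we may assume that $c\in R\cap\Z^A$.

By Lemma \ref{bounds}, there is a chain $\Delta$ with $\partial\Delta=N\T_{H',1}$ and $N\geq1$. By \eqref{push} and \eqref{same}, $(p_{ab})_*\Delta$ has boundary $N\delta\,\T_{H,ab}$, where $\delta=[\Gamma_{H,b}:\Gamma_{H',1}]$ does not depend on $a$. So $n(p_{ab})_*\Delta-N\delta\Delta_{ab}$ is a cycle, and $N\delta P_{ab}=\Phi(n\int_{\Delta}\omega_a)$. Therefore
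$$N\delta\sum_a c_aP_{ab}=\Phi\Bigl(n\int_{\Delta}\sum_a c_a\omega_a\Bigr)=0.\qedhere$$
\end{proof}

\subsection{The invariants of $B$}\label{local}

Let $\chi$ be a character of finite order of $K_{\A}^{\times}/K^{\times}$. We write $\varepsilon(\pi_v\times\chi_v,s)$ for the Rankin--Selberg factor \cite{J} of $\Pi_v$ and of the automorphic induction of $\chi_v$ to $\mathrm{GL}_2(F_v)$. All local factors are taken with respect to one non-trivial character of $F_{\A}/F$, and their product is $\varepsilon(\pi\times\chi,s)$. Galois characters are identified with id\`ele class characters by $\rec_K$.

\begin{prop}\label{main}
Assume Conjecture \ref{conj}. Let $b\in\hB$, let $L/K$ be a finite abelian extension with $P_b^{\beta}\in E(L)$, and let $\chi$ be a character of $\Gal(L/K)$. Suppose that
$$e_{\overline\chi}(P_b^{\beta})=\sum_{\sigma\in\Gal(L/K)}\chi(\sigma)\otimes\sigma P_b^{\beta}\ \in\ \Z[\chi]\otimes E(L)$$
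is not torsion. Then $\beta=\chi_{\infty}$,
\begin{equation}\label{sign}
\eta_{K,v}(-1)\,\varepsilon(\pi_v\times\chi_v,\tfrac12)=\inv_v(B_v)
\end{equation}
for every place $v\neq\tau_1$, and $\varepsilon(\pi\times\chi,\frac12)=-1$.
\end{prop}

The statement in \cite{Ga} is the case where $L$ is the field denoted there by $K_b^+$. The local input is the theorem of Tunnell \cite{T} and Saito \cite{S}, which we need only for compact tori.

\begin{theorem}\label{TS}
Let $v$ be a finite place which does not split in $K$, and $\chi_v$ a character of $K_v^{\times}/F_v^{\times}$. Then \eqref{sign} holds if and only if $\pi_v$ contains a non-zero vector on which $K_v^{\times}$ acts by $\chi_v^{-1}$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{main}]
View $e=\sum_{\sigma}\chi(\sigma)\otimes\sigma$ as a linear operator on the subspace $\CC\otimes E(L)$ of $\CC\otimes E(\CC)$. The assumption means that $e(P_b)\neq0$. Since $e\circ\rec_K(a)=\chi(a)^{-1}e$, the reciprocity law gives
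\begin{equation}\label{equiv}
\forall a\in K_{\A}^{\times}\qquad\beta(a_{\infty})\chi(a)\,e(P_{a_fb})=e(P_b)\neq0.
\end{equation}
Taking $a_f=1$ shows that $\chi_{\infty}=\beta$. Taking $a\in F_{\A}^{\times}$ shows that $\chi$ is trivial on $F_{\A}^{\times}$.

\smallskip
\noindent\emph{Finite non-split places.}
Let $v$ be such a place, and $U=K_v^{\times}\cap bH\hF b^{-1}$. This group has finite index in $K_v^{\times}$, because $K_v^{\times}/F_v^{\times}$ is compact. It fixes $b\cdot\varphi$, and $\chi(U)=1$ by \eqref{equiv}. Let $A$ be a set of representatives of $K_v^{\times}/U$. Then $K_v^{\times}$ acts by $\chi_v^{\mp1}$ on the vector
$$\varphi^{\pm}=\sum_{a\in A}\chi(a)^{\pm1}\,(ab)\cdot\varphi\ \in\pi.$$
Suppose that $\varphi^+=\varphi^-=0$. Then Lemma \ref{relations} applies both to $c_a=\mathrm{Re}\,\chi(a)$ and to $c_a=\mathrm{Im}\,\chi(a)$, so $\sum_{a}\chi(a)\otimes P_{ab}=0$. This is impossible: by \eqref{equiv}, $e$ maps this sum to $|A|\,e(P_b)\neq0$.

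As a representation of $B_v^{\times}$, $\pi$ is a direct sum of copies of $\pi_v$. Hence $\chi_v$ or $\chi_v^{-1}$ occurs in $\pi_v$. By the Skolem--Noether theorem, some element of $B_v^{\times}$ induces the non-trivial automorphism of $K_v/F_v$. That automorphism exchanges the two characters, so both occur, and Theorem \ref{TS} gives \eqref{sign}.

\smallskip
\noindent\emph{The other places.}
The local functional equation \cite{JL} shows that $\varepsilon(\rho,\frac12)\varepsilon(\rho^{\vee},\frac12)$ is the value at $-1$ of the central character of $\rho$, for any irreducible generic representation $\rho$ of $\mathrm{GL}_2(F_v)$. As $\Pi_v$ is self-dual with trivial central character, every character $\mu$ of $F_v^{\times}$ satisfies
\begin{equation}\label{dual}
\varepsilon(\Pi_v\otimes\mu,\tfrac12)\,\varepsilon(\Pi_v\otimes\mu^{-1},\tfrac12)=\mu(-1)^2=1.
\end{equation}

Suppose that $v$, finite or not, splits in $K$. Then $\chi_v=(\mu,\mu^{-1})$ for some $\mu$, and $\varepsilon(\pi_v\times\chi_v,\frac12)$ is the product \eqref{dual}. Also $\eta_{K,v}=1$, and $B_v$ is split because it contains $K_v$. Both sides of \eqref{sign} equal $1$.

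There remain the places $\tau_1,\tau_{r+1},\dots,\tau_d$. There $K_v=\CC$, so $\chi_v$ is trivial and induces $1\oplus\mathrm{sgn}$. The discrete series $\Pi_v$ is isomorphic to $\Pi_v\otimes\mathrm{sgn}$, so $\varepsilon(\pi_v\times\chi_v,\frac12)=\varepsilon(\Pi_v,\frac12)^2=1$ by \eqref{dual}. The left side of \eqref{sign} is thus $-1$. This equals $\inv_v(B_v)$ at $\tau_{r+1},\dots,\tau_d$, and $-\inv_v(B_v)$ at $\tau_1$.

\smallskip
\noindent\emph{Global sign.}
We have shown that \eqref{sign} holds away from $\tau_1$ and fails by a sign at $\tau_1$. Multiplying over all places and using $\prod_v\eta_{K,v}(-1)=\prod_v\inv_v(B_v)=1$, we obtain $\varepsilon(\pi\times\chi,\frac12)=-1$.
\end{proof}

\end{document}
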